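\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xh}{\widehat{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Computing any $k$-sparse DFT from $(2+o(1))k$ samples with one short FFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-length signal whose Discrete Fourier Transform (DFT) is $k$-sparse is determined by $2k$ of its samples. Can its spectrum be found from so few samples as quickly as a dense DFT of length about $2k$? Known algorithms with $O(k)$ samples and $O(k\log k)$ operations, such as FFAST, need a random support and a length $n$ with suitable factors. We remove both assumptions. For every $n$ and every $k$-sparse spectrum with entries bounded by $1$, our randomized algorithm reads at most $2k+k/\log n$ samples and, with high probability, finds every coefficient to within $2^{-b}$. Its expected cost in exact arithmetic is one dense DFT of length $(2+o(1))k$ plus $O(k\log^4(b+\log n))$ operations. For $k=n^\delta$ and polynomial accuracy this is $O(k\log k)$ with the classical FFT, and $o(k\log k)$ with the recent faster dense transforms. The constant $2$ is optimal for non-adaptive sampling. On random supports the algorithm is deterministic, and polynomially bounded integer spectra are recovered exactly, with zero probability of error.

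We dilate the spectrum at random and split it into narrow sub-bands, most of which contain a nearly equidistributed set of frequencies. We show that a regularized form of Prony's method decodes such a sub-band despite the leakage from its neighbors, at essentially two samples per frequency. A peeling-decoder repairs the other sub-bands using $o(k)$ further samples.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Fast Fourier Transform (FFT) computes an $n$-length DFT from all $n$ samples in $O(n\log n)$ operations. When only $k\ll n$ of the coefficients are non-zero, one would like to replace $n$ by $k$ in both costs. Pawar and Ramchandran \cite{ffast} achieved this with their FFAST algorithm, for $k$ of order $n^\delta$ with $0<\delta<1$, under two hypotheses: the support of the spectrum is uniformly random, and $n$ is a product of suitably sized co-prime integers. FFAST uses $rk$ samples, where $r\approx2.45$ for $\delta\le1/3$ and $r$ grows as $\delta\to1$.

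For an arbitrary support one has had to give up one of the two costs. Prony's method \cite{prony} reads $2k$ samples, but its fast implementations exceed $k\log k$ operations by a power of $\log k$. The algorithm of Hassanieh, Indyk, Katabi and Price \cite{hikp} takes $O(k\log n)$ operations, but reads $\Theta(k\log n)$ samples. We show that no such choice is needed. For every length and every support, the sparse DFT reduces to a single dense DFT of $(2+o(1))k$ samples, followed by $O(k(\log\log n)^4)$ operations at polynomial accuracy.

FFAST forms its bins by aliasing. This needs divisors of $n$, and it fails on some supports: eight frequencies whose residues in three stages form a $2\times2\times2$ box already stop the decoder. Filters work for every $n$, but they leak, and a filter that separates single frequencies to polynomial accuracy has length about $k\log n$. We use filters that separate \emph{groups} of $\operatorname{polylog}n$ frequencies. Such filters have length $o(k)$, so they cost almost no samples. What remains is a small, slightly noisy Prony problem for each group, with no slack in the number of samples and no useful separation between the frequencies. Two facts make these problems solvable:
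\begin{itemize}
\item After a random dilation, most groups are nearly equidistributed, whatever the support and however $n$ factors.
\item For an equidistributed group of $s$ frequencies, a regularized Prony method amplifies noise by only $2^{o(s)}$. The filter suppresses leakage by more than this.
\end{itemize}

Three limitations should be stated at the outset. First, general complex amplitudes are returned to a chosen accuracy $2^{-b}$, whereas FFAST returns them exactly. The price of accuracy is only polylogarithmic in $b$, and integer amplitudes are returned exactly. Second, as in \cite{ffast}, we count exact arithmetic operations and not bit operations. Third, the result is asymptotic. Our constants are very large and we make no claim about practical speed.

Section~\ref{sec:problem} sets up the problem, Section~\ref{sec:main} states the results, and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:bands} develops sub-band decoding. Section~\ref{sec:arbitrary} constructs and analyzes the algorithm, and Section~\ref{sec:special} specializes it to random supports and to integer amplitudes. Section~\ref{sec:complexity} accounts for samples and operations, and Section~\ref{sec:conclusion} lists what is left open.

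\section{Problem formulation, notations and preliminaries}\label{sec:problem}
\subsection{Problem formulation}\label{sec:formulation}
Write $e(\theta)=e^{2\pi\imath\theta}$ and $\T=\mathbb{R}/\Z$. Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer, and $|J|$ the length of an arc $J\subseteq\T$. Logarithms are to base $2$, except for $\ln$, and inside $O(\cdot)$ they are taken to be at least $1$. We are given integers $n\ge2$, $1\le k\le n$ and $b\ge1$, and random access to the signal
\begin{equation}
x[t]=\sum_{f\in\Z_n}X[f]\,e(ft/n),\qquad t\in\Z_n .
\end{equation}
At most $k$ of the coefficients $X[f]$ are non-zero, and all satisfy $|X[f]|\le1$. The latter is arranged by dividing by any known bound, however crude.

An estimate $\Xh$ is stored as a list of its non-zero entries. It is \emph{$b$-accurate} if its support is contained in that of $X$ and $\|\Xh-X\|_\infty\le2^{-b}$. In particular, a $b$-accurate estimate has exactly the right support when all non-zero coefficients exceed $2^{-b}$ in modulus.

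The following count as one operation each: exact arithmetic on complex numbers and their real and imaginary parts; a comparison of reals; a complex exponential or logarithm (hence a phase, as in the ratio-test of \cite{ffast}); rounding a real of magnitude $n^{O(1)}$; and a memory access, integer operation or uniform random draw on $O(\log n)$-bit words. Table~\ref{tab:glossary} collects the parameters introduced later.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|l|}
\hline
Notation & Description\\ \hline
$Q$ & Base parameter, of order $b+\log n$.\\ \hline
$m$ & Length of the one large DFT.\\ \hline
$\sigma,\ \theta_f$ & Random unit of $\Z_n$, and the dilated frequency $\sigma f/n\in\T$.\\ \hline
$B,\ W$ & Inverse width of a band, and number of DFT points in a band.\\ \hline
$I_c,\ K_c$ & Band and core with center $c$.\\ \hline
$L$ & Order of the filter; the leakage is $2^{-L}$.\\ \hline
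$d,\ D$ & Degree and discrepancy bound used by the band decoder.\\ \hline
\end{tabular}
\end{center}
\caption{Glossary of parameters.}\label{tab:glossary}
\end{table}

\subsection{Classical tools}
The \emph{discrepancy} of a multiset $Z$ of $s$ points of $\T$ is the supremum of $\big|\#(Z\cap J)-s|J|\big|$ over all arcs $J$. Norms of a polynomial refer to its coefficient vector. We use five known facts.
\begin{enumerate}
\item[(F1)] \emph{Koksma's inequality} \cite[Ch.~2]{kn}. If $Z$ has $s$ points and discrepancy at most $D$, and $\phi$ has total variation $v$ on $\T$, then $|\sum_{\zeta\in Z}\phi(\zeta)-s\int\phi|\le Dv$.
\item[(F2)] \emph{The Erd\H{o}s--Tur\'an theorem} \cite{et}. Let $p$ be monic of degree $d$, with $p(0)=1$ and roots $\rho_ie(\alpha_i)$, $\rho_i>0$. Then $\{\alpha_i\}$ has discrepancy at most $16\sqrt{d\ln\|p\|_1}$.
\item[(F3)] \emph{Root-finding} \cite{pan}. If all roots of a polynomial of degree $s$ lie in the unit disc, they can be approximated, with multiplicity, to within $2^{-\lambda}$ in $O(s\log^2s\,(\log^2s+\log\lambda))$ operations.
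\item[(F4)] \emph{Structured systems.} For distinct $z_1,\dots,z_s$, the system $\sum_ia_iz_i^j=u_j$, $0\le j<s$, can be solved in $O(s\log^2s)$ operations \cite{kl}. The same bound holds for a system with an $s\times s$ Hermitian positive definite matrix $A$, when $A-\Sigma A\Sigma^T$ is given as a sum of $O(1)$ rank-one matrices. Here $\Sigma$ is the down-shift matrix \cite{ba}, \cite[Ch.~5]{panbook}.
\item[(F5)] \emph{Fast Prony.} For any unit $\sigma$ of $\Z_n$, the samples $x[\sigma t]$, $0\le t<2k$, yield $X$ exactly in $O(k\log^2k\,(\log^2k+\log\log n))$ operations. One computes their minimal recurrence polynomial \cite{bgy}, approximates its roots by (F3), rounds them to $n$th roots of unity, and applies (F4).
\end{enumerate}

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:main}
Fix $0<\gamma<1$. There is a randomized algorithm with the following properties, for all $n,k,b$ and every $X$ as in Section~\ref{sec:formulation}.
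\begin{enumerate}
\item {\bf Sample complexity:} It reads at most $2k+k/\log n$ samples, at positions chosen independently of the signal.
\item {\bf Computational complexity:} It performs at most one dense DFT of length $m\le2k+k/\log n$, and an expected number $O(k\log^4(b+\log n))$ of other operations.
\item {\bf Probability of success:} Its output is $b$-accurate with probability at least $1-k^{-1+\gamma}$.
\end{enumerate}
For each fixed integer $j\ge2$, the failure probability can be lowered to $k^{-j+\gamma}$ by using $j$ times as many samples and $j$ dense DFTs. The implied constants depend only on $\gamma$ and $j$.
\end{theorem}
\begin{proof}
Section~\ref{sec:arbitrary} gives the algorithm and proves the third property. Section~\ref{sec:complexity} proves the first two properties and the last assertion.
\end{proof}

The guarantee is stronger for the random supports of \cite{ffast} and for the integer amplitudes of \cite{hikp}.

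\begin{theorem}\label{thm:special}
The sample and operation bounds of Theorem~\ref{thm:main} can be met together with either of the following.
\begin{enumerate}
\item[a)] Suppose the support lies in a uniformly random $k$-element subset of $\Z_n$, and the amplitudes are arbitrary subject to $|X[f]|\le1$. Then a deterministic algorithm that reads an initial segment of $x$ is $b$-accurate with probability at least $1-n^{-\log n}$.
\item[b)] Suppose that the support is arbitrary and, in place of $|X[f]|\le1$, that the real and imaginary parts of the $X[f]$ are integers of magnitude $n^{O(1)}$. Then, with $b=O(\log n)$ in the operation bound, a randomized algorithm always returns $X$ exactly.
\end{enumerate}
\end{theorem}

The constant $2$ in Theorem~\ref{thm:main} cannot be lowered.

\begin{proposition}\label{prop:lower}
Let $2k$ divide $n$ and let $b\ge2$. If an algorithm reads at most $M$ samples, at random positions independent of the signal, then on some input it fails to be $b$-accurate with probability at least $\frac12(1-\frac M{2k})$.
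\end{proposition}

\begin{remark}[Running time]
The classical FFT \cite{bluestein} handles any length $m$ in $O(m\log m)$ operations. The total cost is therefore $O(k\log k)$ whenever $b+\log n\le2^{(\log k)^{1/4}}$. This includes $k=n^\delta$ for every $0<\delta\le1$, with accuracy far finer than any power of $1/n$. The recent dense transform of \cite{openai} costs $O(m(\log m)^{1-\kappa})$ with $\kappa=10^{-13}$, and later refinements allow $\kappa=0.003$ (see \cite{yaoliu}). With it, for $b=O(\log n)$, our total cost is
\[
O\big(k(\log k)^{1-\kappa}+k(\log\log n)^4\big).
\]
The saving below $k\log k$ is due to those works; our contribution is the reduction. Conversely, when $k$ divides $n$, a dense DFT of length $k$ is a special case of our problem, by periodic extension.
\end{remark}

\section{Related work}\label{sec:related}
Table~\ref{tab:compare} lists the best earlier guarantees that we know for exactly sparse spectra. Ghazi et al.\ \cite{ghazi} point out the logarithmic gap in the sample complexity of \cite{hikp}, and close it for random supports on two-dimensional grids and on related one-dimensional lengths. To our knowledge, no earlier algorithm attains $O(k)$ samples and $O(k\log n)$ operations on arbitrary supports when $k=n^\delta$. Algorithms for approximately sparse spectra, such as \cite{ik,kapralov,cl}, solve a harder problem and use at least $k\log n$ samples in order of magnitude.

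\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & Support & Length & Amplitudes & Samples & Operations & Failure\\ \hline
Fast Prony & any & any & exact & $2k$ & $O(k\log^4k)$ & $0$\\ \hline
\cite{hikp} & any & power of $2$ & integer & $O(k\log n)$ & $O(k\log n)$ & constant\\ \hline
\cite{ghazi} & random & special & exact & $O(k)$ & $O(k\log k)$ & constant\\ \hline
FFAST \cite{ffast} & random & special & exact & $\ge2.44k$ & $O(k\log k)$ & $O(1/k)$\\ \hline
Theorem~\ref{thm:main} & any & any & to $n^{-O(1)}$ & $(2+o(1))k$ & $O(k\log k)$ & $k^{-1+\gamma}$\\ \hline
Theorem~\ref{thm:special}a & random & any & to $n^{-O(1)}$ & $(2+o(1))k$ & $O(k\log k)$ & $n^{-\log n}$\\ \hline
Theorem~\ref{thm:special}b & any & any & integer & $(2+o(1))k$ & $O(k\log k)$ & $0$\\ \hline
\end{tabular}
\end{center}
\caption{Guarantees for $k=n^\delta$. Every row uses the classical FFT.}\label{tab:compare}
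\end{table}

Many of our ingredients are borrowed. Random dilation followed by filtering is standard \cite{gms,hikp}, and powers of the Dirichlet kernel serve as filters in \cite{ik}. Our peeling round follows \cite{hikp}, including the subtraction of the current estimate from the bins and not from the samples. Prony's method with fast root-finding is applied inside aliased bins in \cite{ghazi}. For sparse convolution, Jin and Xu \cite{jinxu} combine Prony's method in buckets with a second-moment bound on the bucket loads, following a suggestion of \cite{bfn}. The bins in these last works are free of leakage.

Applying a Prony-type method to filtered and decimated sub-bands is an established practice in spectral estimation \cite{laroche,scan}, and a related division of the circle into pieces underlies Moroz's fast polynomial evaluation \cite{moroz}. Kumaresan \cite{kumaresan} observed that the extraneous zeros of a minimum-norm prediction polynomial are spread evenly in angle. Stability bounds for these methods typically assume separated frequencies, as in \cite{moitra}. The main new steps here are a stability bound in terms of discrepancy (Lemma~\ref{lem:prony}), its use on worst-case supports at the critical sampling rate, and an audit that makes the failure probability polynomially small (Lemma~\ref{lem:audit}).

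\section{Computing the DFT by decoding sub-bands}\label{sec:bands}
The idea is a matter of counting. Suppose that we hold $m$ consecutive samples of a signal whose $k$ frequencies are evenly spread on $\T$. If we filter out an arc of length $1/B$ and keep every $B$th output, we obtain almost $m/B$ samples of a signal with about $k/B$ frequencies. Thus $m$ slightly above $2k$ leaves enough samples for Prony's method on every arc. The arcs may overlap, because they all draw on the same samples.

\subsection{Filter-bank front-end}
Let $B,W,L$ be positive integers with $2L\le W$, and put $M=BW$. For each of the $4B$ \emph{centers} $c\in\frac1{4B}\Z/\Z$, define the \emph{band} and its \emph{core} by
\[
I_c=\Big[c-\frac1{2B},\,c+\frac1{2B}\Big),\qquad K_c=\Big[c-\frac1{8B},\,c+\frac1{8B}\Big).
\]
Each point of $\T$ lies in four bands and in one core. We use the filter
\[
G(\theta)=\Big(\frac1{2B}\sum_{s=0}^{2B-1}e(s\theta)\Big)^L,\qquad |G(\theta)|=\Big|\frac{\sin2\pi B\theta}{2B\sin\pi\theta}\Big|^L\le1 .
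\]
It can be evaluated in $O(\log L)$ operations by summing the geometric series. Since $|\sin\pi\theta|\ge2\|\theta\|$ and $\sin(\pi/4)/(\pi/4)>2^{-1/6}$,
\begin{equation}\label{eq:filter}
|G(\theta-c)|\le2^{-L}\quad\text{for }\theta\notin I_c,\qquad |G(\theta-c)|\ge2^{-L/6}\quad\text{for }\theta\in K_c .
\end{equation}
Given $y_0,\dots,y_{M-1}$, the front-end computes the DFT $Y_\ell=\frac1M\sum_ty_te(-\ell t/M)$. The \emph{observation} of band $c$ is the sequence
\begin{equation}\label{eq:obs}
u_c[j]=\sum_{\ell:\ \ell/M\in I_c}Y_\ell\,G(\ell/M-c)\,e(\ell j/W),\qquad 0\le j\le W-2L .
\end{equation}
The sum has $W$ consecutive terms, so one DFT of length $W$ gives the whole sequence.

\begin{lemma}\label{lem:obs}
If $y_t=\sum_fa_fe(t\theta_f)$ with $\sum_f|a_f|\le k$, then for $0\le j\le W-2L$,
\[
\Big|u_c[j]-\sum_{f:\ \theta_f\in I_c}a_f\,G(\theta_f-c)\,e(jB\theta_f)\Big|\le(M+1)k\,2^{-L}.
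\]
\end{lemma}
\begin{proof}
Write $G(\theta)=\sum_sg_se(s\theta)$, where $0\le s\le(2B-1)L$. Then $0\le Bj+s<M$. We may therefore expand $\sum_sg_se(-sc)\,y_{Bj+s}$ using either representation of $y$, which gives
\[
\sum_fa_fG(\theta_f-c)\,e(jB\theta_f)=\sum_{\ell=0}^{M-1}Y_\ell\,G(\ell/M-c)\,e(\ell j/W).
\]
Now discard the terms outside $I_c$ on both sides, using \eqref{eq:filter} and $|Y_\ell|\le k$.
\end{proof}

\subsection{Regularized Prony back-end}\label{sec:prony}
A band observation is a noisy exponential sum. Its frequencies may be as close together as $1/n$, and those near the edge of the band are attenuated to the level of the noise. Hence we do not try to determine their number. The following decoder takes data $u_0,\dots,u_{2d-1}$, a noise level $\nu>0$ and an integer $D$, where $1\le D\le d\le n$.
\begin{enumerate}
\item Among the polynomials $p(z)=\sum_{i=0}^dp_iz^i$ with $p_0=p_d=1$, find the minimizer of
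\[
\Phi(p)=\sum_{j=0}^{d-1}\Big|\sum_{i=0}^dp_iu_{i+j}\Big|^2+\nu^2\|p\|_2^2 .
\]
If $\|p\|_2>n^{9D}$, return zero.
\item Write the roots of $p$ as $\rho_ie(\alpha_i)$. Approximate each $\alpha_i$ to within $1/(4n)$, and round the approximation to the nearest multiple of $1/n$. If a point $\zeta$ is obtained $r$ times, replace its copies by $\zeta,\zeta+n^{-2},\dots,\zeta+(r-1)n^{-2}$. This gives a set $Z'$ of $d$ distinct multiples of $n^{-2}$.
\item Solve $\sum_{\zeta\in Z'}a'_\zeta e(j\zeta)=u_j$ for $0\le j<d$. Return the restriction $\widehat a$ of $a'$ to the multiples of $1/n$.
\end{enumerate}

\begin{lemma}\label{lem:prony}
Let $n\ge4$. On any data, the decoder takes $O(d\log^2d\,(\log^2d+\log\log n))$ operations. Suppose that $Z\subseteq\frac1n\Z/\Z$ has discrepancy at most $D$, that $1\le|Z|<d$, and that
\[
\Big|u_j-\sum_{\zeta\in Z}a_\zeta e(j\zeta)\Big|\le\nu\qquad(0\le j<2d).
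\]
Extend $a$ and $\widehat a$ by zero. Then, for an absolute constant $C$,
\[
\|\widehat a-a\|_\infty\le\nu\cdot2^{C\sqrt{dD}\,\log^{3/2}n}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:prony}.
\end{proof}

The $a_\zeta$ may be arbitrarily small or zero. The penalty in Step~1 keeps the coefficients of $p$ small, and this forces \emph{all} roots of $p$, including the spurious ones, to be equidistributed in angle. That is why Step~3 is well conditioned.

\section{Construction and performance analysis for arbitrary supports}\label{sec:arbitrary}
Put $\beta=\gamma/6$. Let $C_0$ be a sufficiently large constant depending only on $\gamma$, and let $Q$ be the least power of two with $Q\ge C_0(b+\log n)$. If $k^\beta<Q^{36}$, then $\log k=O(\log Q)$, and (F5) alone proves Theorems~\ref{thm:main} and~\ref{thm:special}. From now on we assume
\begin{equation}\label{eq:regime}
k^\beta\ge Q^{36}.
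\end{equation}
Put $W_1=Q^{36}$ and $B_2=\lceil k^{2\beta}\rceil$. Let $m$ be the least multiple of $W_1B_2$ that is at least $2k(1+8/Q)$. Since $W_1B_2\le2k^{3\beta}\le2k/Q$,
\begin{equation}\label{eq:m}
2k(1+8/Q)\le m\le2k+18k/Q\le3k .
\end{equation}
The algorithm draws a uniformly random unit $\sigma$ of $\Z_n$ and reads
\[
y_t=x[\sigma t]=\sum_fX[f]\,e(t\theta_f),\qquad\theta_f=\sigma f/n,\qquad0\le t<m .
\]
It computes the DFT of $y$ once, and uses it with two factorizations $m=BW$. These are the \emph{fine scale} $(B_1,W_1)=(m/W_1,W_1)$ and the \emph{coarse scale} $(B_2,W_2)=(B_2,m/B_2)$. At both scales $Q^{36}$ divides $W$, and $W\le k$.

Call $f$ a \emph{$\lambda$-error} of an estimate $\Xh$ if $|\Xh[f]-X[f]|>2^{-\lambda}$. The algorithm (see Appendix~\ref{app:code}) and its analysis have four parts.
\begin{itemize}
\item \emph{Decoding the fine bands.} This leaves errors at only a $Q^{-15}$ fraction of $k$ frequencies, in expectation.
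\item \emph{Peeling.} A few rounds with fresh samples remove all errors, except with probability $O(Q^{-4})$.
\item \emph{Auditing.} We decode a few coarse bands and compare. Coarse bands are far more reliable than fine ones, so this detects an estimate with many errors. In that case we fall back on (F5).
\item \emph{Completing the decoding.} An estimate that passes has few errors, and further peeling removes them with high probability.
\end{itemize}

\subsection{Equidistribution after a random dilation}
For the analysis, fix a set $S$ of exactly $k$ frequencies that contains the support of $X$. We call the $\theta_f$ with $f\in S$ the \emph{nodes}. Let $\varphi$ be Euler's function and $\psi=n/\varphi(n)$. If $n$ has $\omega$ distinct prime factors, then
\begin{equation}\label{eq:psi}
\psi\le\prod_{i=1}^{\omega}\frac{i+1}{i}=\omega+1\le1+\log n\le Q/C_0 .
\end{equation}
Also $q/\varphi(q)\le\psi$ for each divisor $q$ of $n$.

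\begin{lemma}\label{lem:dilation}
Let $\sigma$ be a uniformly random unit of $\Z_n$.
\begin{enumerate}
\item[a)] For $f\ne f'$ and $\eta>0$, we have $\Pr(\|\theta_f-\theta_{f'}\|\le\eta)\le2\psi\eta$.
\item[b)] For each integer $T\ge1$, one can partition $\T$ into $T$ half-open arcs of equal length, depending on $\sigma$, whose node counts $N_1,\dots,N_T$ satisfy
\[
\E V\le4\psi k,\qquad\text{where }V=\sum_{i=1}^T(N_i-k/T)^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dilation}.
\end{proof}

\subsection{Decoding the bands}\label{sec:decode}
At either scale $(B,W)$, set
\[
L=\frac WQ,\qquad d=\frac W2-L,\qquad H=Q^5,\qquad D=\frac{8W}H,\qquad\nu=(m+1)k\,2^{-L}.
\]
By \eqref{eq:m} and the inequality $(1+8/Q)(1-4/Q)\ge1$,
\begin{equation}\label{eq:load}
W/3\le k/B\le d-L .
\end{equation}
The map $\theta\mapsto B\theta$ is a bijection from $I_c$ to $\T$. To \emph{decode band $c$}, we run the decoder of Section~\ref{sec:prony} on $u_c[0],\dots,u_c[2d-1]$. For each returned point $\zeta$, we find the $\theta\in I_c$ with $B\theta=\zeta$. If $\theta\in K_c$ and $\theta=\theta_f$ for some $f\in\Z_n$, we report the value $\widehat a_\zeta/G(\theta-c)$ at $f$. All other frequencies of the core receive the value zero.

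Apply Lemma~\ref{lem:dilation}b with $T=BH$, and call the resulting arcs \emph{cells}. Their mean node count $\mu=k/(BH)$ lies between $W/(3H)$ and $W/(2H)$. A cell is \emph{regular} if $|N_i-\mu|\le\mu/H$, and a band is \emph{good} if every cell that it meets is regular. An irregular cell has $|N_i-\mu|>W/(3H^2)$, so
\begin{equation}\label{eq:irregular}
\#\{\text{irregular cells}\}\le9H^4V/W^2 .
\end{equation}

\begin{lemma}\label{lem:good}
A good band contains fewer than $d$ nodes. Decoding it gives $X[f]$ to within $2^{-Q^3}$ for every $f\in\Z_n$ with $\theta_f\in K_c$.
\end{lemma}
\begin{proof}
An arc $J\subseteq I_c$ contains at least $T|J|-2$ cells and meets at most $T|J|+2$, all of them regular. Hence its node count differs from $k|J|$ by at most $k|J|/H+4\mu\le5\mu$. In particular, the number $s$ of nodes in $I_c$ satisfies $|s-k/B|\le5\mu<L$. By \eqref{eq:load}, $1\le s<d$.

Let $Z=\{B\theta_f:f\in S,\ \theta_f\in I_c\}$. This is a set of $s$ multiples of $1/n$. The preimage in $I_c$ of an arc $J'\subseteq\T$ consists of at most two arcs, of total length $|J'|/B$. So $Z$ has discrepancy at most $10\mu+|s-k/B|\le15\mu\le D$.

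By Lemma~\ref{lem:obs}, Lemma~\ref{lem:prony} applies with $a_{B\theta_f}=X[f]G(\theta_f-c)$. We have $\sqrt{dD}\le2L/Q^{3/2}$ and $Q\ge C_0\log n$, so the noise is amplified by at most $2^{L/12}$ when $C_0$ is large. Also $\nu\le4n^22^{-L}\le2^{-11L/12}$. By \eqref{eq:filter}, the division by $G$ loses a further factor of at most $2^{L/6}$. The final error is at most $2^{-2L/3}$, and $L\ge Q^{35}$.
\end{proof}

The initial estimate is obtained by decoding all the fine bands.

\begin{lemma}\label{lem:initial}
\begin{enumerate}
\item[a)] The initial estimate has at most $k/Q^{15}$ $Q^3$-errors in expectation.
\item[b)] The event $\mathcal G$ that all coarse bands are good has probability at least $1-k^{5\beta-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) By Lemma~\ref{lem:good}, every error lies in the core of a band that is not good, and it is either a node or a reported frequency. Each cell meets at most five bands, so \eqref{eq:irregular} allows at most $45H^4V/W_1^2$ such bands. Each of them reports at most $d\le W_1/2$ frequencies. The regular cells meeting its core contain at most $(H/4+2)\cdot2\mu\le W_1/2$ nodes. Finally, an irregular cell has
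\[
N_i\le2H|N_i-\mu|\le6H^3(N_i-\mu)^2/W_1 .
\]
Altogether there are at most $51H^4V/W_1$ errors. The expectation of this is at most $204\psi k/Q^{16}\le k/Q^{15}$, by \eqref{eq:psi}.

b) We have $W_2\ge2k/B_2\ge k^{1-2\beta}$. By \eqref{eq:irregular}, the expected number of irregular coarse cells is at most $36\psi Q^{20}k^{4\beta-1}\le Q^{21}k^{4\beta-1}$. Now use \eqref{eq:regime}.
\end{proof}

\subsection{Peeling-decoder}\label{sec:peel}
Let $B_0=\lfloor k/Q^5\rfloor$, and let $L$ now be a power of two with $2Q\le L\le Q^3$. A \emph{round of order $L$} updates $\Xh$ as follows.
\begin{enumerate}
\item Draw a fresh random unit $\tau$ and put $\vartheta_f=\tau f/n$. For $h=0,1$, read $x[\tau t+h]$ for $0\le t<2B_0L$. Apply the front-end with $B=B_0$ and $W=2L$ to obtain the numbers $u_c^{(h)}[0]$.
\item For each center $c$ and each $h$, compute
\[
w_c^{(h)}=u_c^{(h)}[0]-\sum_{f:\ \vartheta_f\in I_c}\Xh[f]\,e(hf/n)\,G(\vartheta_f-c).
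\]
\item Put $\nu_0=2n^22^{-L}$. For each $c$ with $|w_c^{(0)}|>2n\nu_0$, find the $f$ for which $e(f/n)$ is closest in phase to $w_c^{(1)}/w_c^{(0)}$, choosing arbitrarily if this ratio is zero. If $\vartheta_f\in K_c$, add $w_c^{(0)}/G(\vartheta_f-c)$ to $\Xh[f]$.
\end{enumerate}

\begin{lemma}\label{lem:round}
Fix an estimate with $s$ $L$-errors, and let $s'$ be the number of $(L/2)$-errors after a round of order $L$. Then $s'\le3s$ always, and $\E s'\le Q^6s^2/k$.
\end{lemma}
\begin{proof}
Let $R=X-\Xh$ before the round, and let $\mathcal E$ be the set of $L$-errors. Apply Lemma~\ref{lem:obs} with $a_f=X[f]e(hf/n)$ and $M=2B_0L<k$. The frequencies outside $\mathcal E$ contribute at most $n2^{-L}$ to $w_c^{(h)}$, so
\[
\Big|w_c^{(h)}-\sum_{f\in\mathcal E:\ \vartheta_f\in I_c}R[f]\,e(hf/n)\,G(\vartheta_f-c)\Big|\le(k^2+n)2^{-L}\le\nu_0 .
\]
As in \cite{ffast}, call a band a zero-ton, a single-ton or a multi-ton if it contains $\vartheta_f$ for no, one or several $f\in\mathcal E$. A zero-ton makes no update.

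Consider a single-ton containing $\vartheta_f$, $f\in\mathcal E$. If it passes the threshold in Step~3, then $|w_c^{(1)}/w_c^{(0)}-e(f/n)|<1/n$, so the phase identifies $f$. Thus it can update no other frequency. Suppose also that $\vartheta_f\in K_c$. If the threshold is passed, the new error at $f$ is at most $\nu_02^{L/6}$. If not, then already $|R[f]|\le(2n+1)\nu_02^{L/6}$. Both bounds are at most $6n^32^{-5L/6}\le2^{-L/2}$.

A frequency can be updated only by the band whose core contains it. Hence each $(L/2)$-error after the round is either an element of $\mathcal E$ lying in a multi-ton, or the one frequency updated by some multi-ton. Let $s^*$ count the elements of $\mathcal E$ that lie in a multi-ton. Each lies in four bands, so there are at most $2s^*$ multi-tons, and $s'\le3s^*\le3s$. Lemma~\ref{lem:dilation}a gives $\E s^*\le2\psi s^2/B_0$. The claim follows from $B_0\ge k/(2Q^5)$ and $12\psi\le Q$.
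\end{proof}

The \emph{first peeling phase} consists of the $\log Q$ rounds of orders $Q^3,Q^3/2,\dots,2Q^2$.

\begin{lemma}\label{lem:phase1}
With probability at least $1-3Q^{-4}$, no $Q^2$-error remains after the first phase.
\end{lemma}
\begin{proof}
Let $s_i$ be the number of $(Q^3/2^i)$-errors after $i$ rounds, and put $r_i=Q^{11}s_i/k$. Lemma~\ref{lem:initial}a gives $\Pr(r_0>1/2)\le2Q^{-4}$. Given the past, Lemma~\ref{lem:round} gives $\E r_{i+1}\le Q^{-5}r_i^2$, so $r_{i+1}>r_i^2$ has probability at most $Q^{-5}$. Outside these events, $r_{\log Q}\le2^{-Q}<1/k$. Then $s_{\log Q}<1$.
\end{proof}

\subsection{Auditing the estimate}\label{sec:audit}
The audit takes place after the first phase and reads no new samples. It \emph{rejects} in either of two cases.
\begin{enumerate}
\item Some coarse core contains $\theta_f$ for more than $W_2$ frequencies $f$ with $|\Xh[f]|>2^{-Q^2}$.
\item We draw $\lceil Qk^\beta\rceil$ coarse centers independently and uniformly, and decode their bands. At some frequency in one of their cores, the decoded value differs from $\Xh[f]$ by more than $2\cdot2^{-Q^2}$.
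\end{enumerate}

\begin{lemma}\label{lem:audit}
Fix $\sigma$ such that $\mathcal G$ holds, and fix $\Xh$.
\begin{enumerate}
\item[a)] If $\Xh$ has no $Q^2$-error, the audit accepts.
\item[b)] If $\Xh$ has more than $k^{1-\beta}$ $(Q^2/2)$-errors, the audit accepts with probability at most $k^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:good}, each coarse core has fewer than $W_2$ nodes and is decoded to within $2^{-Q^3}$. In case a), every entry of modulus above $2^{-Q^2}$ lies in $S$, so both tests are passed.

In case b), we may assume that the first test is passed. An error either lies in $S$ or has $|\Xh[f]|>2^{-Q^2}$, so each core holds at most $2W_2$ errors. The fraction of the $4B_2$ cores that hold an error is therefore at least $k^{1-\beta}/(8m)\ge k^{-\beta}/24$. Drawing any one of them causes rejection, because $2^{-Q^2/2}-2^{-Q^3}>2\cdot2^{-Q^2}$. They are all missed with probability at most $e^{-Q/24}\le k^{-2}$.
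\end{proof}

If the audit rejects, the algorithm applies (F5) to $y_0,\dots,y_{2k-1}$ and returns the exact answer. By Lemmas~\ref{lem:initial}b, \ref{lem:phase1} and \ref{lem:audit}a,
\begin{equation}\label{eq:reject}
\Pr(\text{rejection})\le k^{5\beta-1}+3Q^{-4}\le4Q^{-4}.
\end{equation}

\subsection{Completing the decoding}\label{sec:complete}
If the audit accepts, we run a \emph{second peeling phase}, with the $\log Q-1$ rounds of orders $Q^2/2,Q^2/4,\dots,2Q$. We then return the entries of modulus greater than $2^{-Q}$. If no $Q$-error remains, this output is supported within the support of $X$ and has error at most $2\cdot2^{-Q}\le2^{-b}$.

Suppose that the second phase starts with at most $k^{1-\beta}$ $(Q^2/2)$-errors. Let $s_i$ be the number of $(Q^2/2^{i+1})$-errors after $i$ rounds. By the first bound of Lemma~\ref{lem:round}, we always have $s_i\le3^{\log Q}k^{1-\beta}\le Q^2k^{1-\beta}$. By the second bound and \eqref{eq:regime}, given the past,
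\[
\E s_{i+1}\le Q^8k^{-\beta}s_i\le k^{-\beta/2}s_i .
\]
For large $C_0$ there are at least $6/\beta$ rounds. So the expected number of $Q$-errors at the end is at most $k^{-2}$.

The output can therefore be wrong only if $\mathcal G$ fails, or the audit accepts in the situation of Lemma~\ref{lem:audit}b, or the second phase fails from a start as above. The total probability is at most $k^{5\beta-1}+2k^{-2}\le k^{-1+\gamma}$. This proves the third property of Theorem~\ref{thm:main}.

\section{Performance analysis for random supports and integer amplitudes}\label{sec:special}
We prove Theorem~\ref{thm:special}, taking $\gamma=1/2$. The costs of the steps used here are bounded in Section~\ref{sec:complexity}.

\subsection{Random supports}
Let $S$ be a uniformly random $k$-element set containing the support. This covers the $k$ independent uniform frequencies of \cite{ffast}, since they can be completed at random to such a set. Take $\sigma=1$, decode all the fine bands, and return the entries of modulus above $2^{-Q}$. Peeling and auditing are not used.

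Lemma~\ref{lem:good} holds for any partition into $T=B_1H$ equal cells, so fix one. Each cell contains $n/T\pm1$ multiples of $1/n$. Its node count is therefore hypergeometric, with mean within $1$ of $\mu\ge Q^{31}/3$. Chernoff's bound, which holds for sampling without replacement \cite{hoeffding}, shows that the cell is irregular with probability at most $2\exp(-\Omega(\mu/H^2))=2\exp(-\Omega(Q^{21}))$. There are at most $k$ cells, so all bands are good with probability at least $1-n^{-\log n}$. The output is then $b$-accurate.

\subsection{Integer amplitudes}
Rescale the signal, and run the algorithm of Theorem~\ref{thm:main} with $b=O(\log n)$ large enough that rounding a $b$-accurate output gives $X$. If the rounded output $\Xh$ violates the known bound on sparsity or magnitude, use (F5). Otherwise put $\xi=e^{\imath}$ and test, in $O(k)$ operations, whether
\[
\sum_{t=0}^{2k-1}\xi^ty_t=\sum_f\Xh[f]\,\frac{(\xi e(\theta_f))^{2k}-1}{\xi e(\theta_f)-1}.
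\]
The difference of the two sides is $\sum_{t<2k}v_t\xi^t$, where $v_t=\sum_f(X[f]-\Xh[f])e(t\theta_f)$ is algebraic. Since $\xi$ is transcendental, the test is passed exactly when $v_0=\dots=v_{2k-1}=0$. As $X-\Xh$ is $2k$-sparse and Vandermonde matrices are invertible, this means $\Xh=X$.

If the test fails, we use (F5). These additional calls to (F5) occur with probability at most $k^{-1/2}$, so they add $O(k\log\log n)$ to the expected cost.

\section{Sample and computational complexity}\label{sec:complexity}
We account for the steps in order. Only the first DFT is charged separately, and all others use the classical FFT.
\begin{enumerate}
\item {\bf Sampling:} A round of order $L$ reads $4B_0L$ samples, and the orders of all rounds add up to less than $2Q^3$. By \eqref{eq:m}, the total number of samples is at most
\[
2k+18k/Q+8k/Q^2\le2k+k/\log n .
\]
Their positions depend only on the random units. Drawing a unit and its inverse takes $O(\psi\log n)=O(Q^2)$ expected operations, which is negligible.
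\item {\bf DFT:} There is one dense DFT of length $m$.
\item {\bf Fine bands:} Since $\log\log n\le\log W$, decoding one band costs $O(W\log^4W)$ at either scale. The $4B_1$ fine bands cost $O(k\log^4Q)$ in all and report at most $2m$ entries. We keep the estimate sorted by $\sigma f\bmod n$. Initially this needs only a sort within each core.
\item {\bf Peeling:} The two DFTs of a round have length at most $2k/Q^2$ and cost $O(k)$. Each entry of $\Xh$ affects four bands, so a round evaluates $G$ at $O(k)$ points. Its at most $4B_0$ updates are sorted and merged into the list in $O(k)$ operations, and the list keeps length $O(k)$ throughout. All $O(\log Q)$ rounds together cost $O(k\log^2Q)$.
\item {\bf Audit:} The coarse decodings cost $O(Qk^\beta W_2\log^4k)=O(Q^5k^{1-\beta})=O(k)$. The counts and comparisons take one pass through the sorted lists.
\item {\bf Fallback:} The cost of (F5) is $O(kQ^4)$. By \eqref{eq:reject}, its expected contribution is $O(k)$.
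\end{enumerate}
Since $\log Q=O(\log(b+\log n))$, this proves the first two properties of Theorem~\ref{thm:main}.

For the last assertion, run $j$ independent copies with $b+3$ in place of $b$ and $\gamma/j$ in place of $\gamma$. Put $\epsilon=2^{-b-3}$. Compare the outputs by hashing, in $O(k)$ expected operations. If two of them differ somewhere by more than $2\epsilon$, use (F5). This has probability $O(k^{-1/2})$ and adds $O(k\log\log n)$ to the expected cost. Otherwise return the entries of the first output that exceed $3\epsilon$ in modulus. If at least one copy succeeds, the first output is within $3\epsilon$ of $X$, so the result is $b$-accurate. All copies fail with probability at most $k^{-j+\gamma}$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By averaging, some residue class $a$ modulo $2k$ contains a sampled position with probability at most $M/(2k)$. For $0\le h<2k$, put $X_0[hn/2k]=e(-ha/2k)$ if $h$ is even, and $X_1[hn/2k]=-e(-ha/2k)$ if $h$ is odd. Let all other entries be zero. Both spectra are $k$-sparse, and the difference of their signals is $\sum_he(h(t-a)/2k)$. This vanishes unless $t\equiv a\pmod{2k}$. So with probability at least $1-M/(2k)$ the algorithm sees the same data on both inputs. No output is $b$-accurate for both, because $\|X_0-X_1\|_\infty=1$.
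\end{proof}

\section{Conclusion}\label{sec:conclusion}
Neither a random support nor a special length is needed to compute a sparse DFT with $O(k)$ samples at the speed of an FFT. The problem reduces to one dense transform on $(2+o(1))k$ samples, and any faster dense transform carries over, down to the additive term $k\log^4(b+\log n)$.

We have not proved the strongest statement one could ask for, namely exact recovery of arbitrary complex amplitudes from $2k$ samples in $O(k\log k)$ operations, with no dependence on $b$ or $n$. Our filters always leak, so this seems to need a different idea. We also do not know whether, for arbitrary supports and amplitudes, the failure probability can be made $O(1/k)$ or smaller while keeping both $(2+o(1))k$ samples and our running time.

\appendix
\subsection{Pseudocode}\label{app:code}
\begin{algorithm}[H]
\caption{Sparse DFT by sub-band decoding}
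\begin{algorithmic}[1]
\STATE {\em Input:} $n,k,b$ and access to $x$. Set $\beta,Q,m$ as in Section~\ref{sec:arbitrary}.
\IF{$k^\beta<Q^{36}$}
\RETURN the result of (F5) on $x[0],\dots,x[2k-1]$.
\ENDIF
\STATE Draw a unit $\sigma$, read $y_t=x[\sigma t]$ for $0\le t<m$, and compute the DFT of $y$.
\STATE Decode every fine band to obtain $\Xh$ (Section~\ref{sec:decode}).
\STATE Run peeling rounds of orders $Q^3,Q^3/2,\dots,2Q^2$ (Section~\ref{sec:peel}).
\IF{the audit rejects (Section~\ref{sec:audit})}
\RETURN the result of (F5) on $y_0,\dots,y_{2k-1}$.
\ENDIF
\STATE Run peeling rounds of orders $Q^2/2,Q^2/4,\dots,2Q$.
\RETURN the entries of $\Xh$ of modulus greater than $2^{-Q}$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Lemma~\ref{lem:prony}}\label{app:prony}
For a multiset $Z$ in $\T$, put $P_Z(z)=\prod_{\zeta\in Z}(z-e(\zeta))$. We first record what small discrepancy implies.

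\begin{lemma}\label{lem:potential}
Let $n\ge4$ and $D\ge1$. Let $Z$ have $s\le n$ points and discrepancy at most $D$.
\begin{enumerate}
\item[a)] $|P_Z(e(\theta))|\le n^{7D}$ for every $\theta$.
\item[b)] $|P_Z(e(\theta))|\ge n^{-7D}$ if $\|\theta-\zeta\|\ge n^{-2}$ for all $\zeta\in Z$.
\item[c)] If the points of $Z$ are at mutual distances at least $n^{-2}$, then all complex numbers $v_\zeta$ satisfy
\[
\max_\zeta|v_\zeta|\le n^{29D}\max_{0\le j<s}\Big|\sum_{\zeta\in Z}v_\zeta e(j\zeta)\Big| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi(\theta)=\ln\max(|1-e(\theta)|,n^{-2})$. Its total variation is $2\ln(2n^2)\le6\ln n$. Since $\int\ln|1-e(\theta)|\,d\theta=0$ and $|1-e(\theta)|\ge4\|\theta\|$,
\[
0\le\int\phi\le2\int_0^{1/(4n^2)}\ln\frac1{4n^2\theta}\,d\theta=\frac1{2n^2}.
\]
By (F1), $|\sum_{\zeta\in Z}\phi(\theta-\zeta)|\le7D\ln n$ for every $\theta$. This sum is at least $\ln|P_Z(e(\theta))|$, with equality under the hypothesis of b). That proves a) and b).

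For c), the set $Z\setminus\{\zeta\}$ has discrepancy at most $D+1\le2D$. By a) and b), the Lagrange polynomial $\ell(z)=P_{Z\setminus\{\zeta\}}(z)/P_{Z\setminus\{\zeta\}}(e(\zeta))$ is bounded by $n^{28D}$ on the unit circle. So each of its $s$ coefficients $\ell_j$ is bounded by $n^{28D}$. Now use $v_\zeta=\sum_j\ell_j\sum_{\zeta'}v_{\zeta'}e(j\zeta')$.
\end{proof}

We turn to Lemma~\ref{lem:prony}. All implied constants below are absolute.

\emph{The minimizer has small coefficients.} Let $s=|Z|$, and consider
\[
P(z)=P_Z(z)\big(z^{d-s}+1/P_Z(0)\big).
\]
It is monic of degree $d$, has $P(0)=1$, and vanishes at $e(\zeta)$ for all $\zeta\in Z$. Since $|P_Z(0)|=1$, Lemma~\ref{lem:potential}a and Parseval's identity give $\|P\|_2\le2n^{7D}$. In $\sum_iP_iu_{i+j}$ only the noise survives, so this sum has modulus at most $\nu\sqrt{d+1}\,\|P\|_2$. Hence
\[
\Phi(p)\le\Phi(P)\le\nu^2(d+1)^2\|P\|_2^2\le(\nu n^{9D})^2 .
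\]
It follows that $\|p\|_2\le n^{9D}$, so the decoder does not stop in Step~1, and $\|p\|_1\le n^{10D}$.

\emph{The minimizer nearly annihilates the signal.} The same bound gives $|\sum_ip_iu_{i+j}|\le\nu n^{9D}$ for $0\le j<d$. Removing the noise, we get
\[
\Big|\sum_{\zeta\in Z}a_\zeta\,p(e(\zeta))\,e(j\zeta)\Big|\le2\nu n^{10D}\qquad(0\le j<d).
\]
By Lemma~\ref{lem:potential}c,
\begin{equation}\label{eq:small}
|a_\zeta|\,|p(e(\zeta))|\le\nu n^{O(D)}\qquad(\zeta\in Z).
\end{equation}

\emph{Missed frequencies have small amplitudes.} By (F2), the multiset $\mathcal A=\{\alpha_1,\dots,\alpha_d\}$ has discrepancy at most
\[
D'=16\sqrt{10\,dD\ln n},
\]
and $D'\ge D$. We use an observation of Schur: for $|z|=1$,
\[
|z-\rho e(\alpha)|^2=(1-\rho)^2+\rho\,|z-e(\alpha)|^2\ge\rho\,|z-e(\alpha)|^2 .
\]
Since $p_0=p_d=1$, we have $\prod_i\rho_i=1$. Therefore $|p|\ge|P_{\mathcal A}|$ on the unit circle.

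Let $\zeta\in Z\setminus Z'$. Every $\alpha_i$ is at distance at least $1/(4n)\ge n^{-2}$ from $\zeta$, since otherwise Step~2 would have rounded it to $\zeta$. Lemma~\ref{lem:potential}b gives $|p(e(\zeta))|\ge n^{-7D'}$. By \eqref{eq:small},
\begin{equation}\label{eq:missed}
|a_\zeta|\le\nu n^{O(D')}\qquad(\zeta\in Z\setminus Z').
\end{equation}

\emph{The other amplitudes are accurate.} Each point of $Z'$ is within $2/n$ of the $\alpha_i$ that produced it. So $Z'$ has discrepancy at most $D'+4d/n\le D'+4$, and its points are at mutual distances at least $n^{-2}$. By Step~3 and \eqref{eq:missed}, for $0\le j<d$,
\[
\Big|\sum_{\zeta\in Z'}(a'_\zeta-a_\zeta)\,e(j\zeta)\Big|\le\nu+\sum_{\zeta\in Z\setminus Z'}|a_\zeta|\le\nu n^{O(D')}.
\]
Lemma~\ref{lem:potential}c, applied to $Z'$, gives $|a'_\zeta-a_\zeta|\le\nu n^{O(D')}$ on $Z'$. Together with \eqref{eq:missed} this proves the error bound, because $D'\log n=O(\sqrt{dD}\log^{3/2}n)$.

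\emph{Cost.} The normal equations for $p_1,\dots,p_{d-1}$ have the positive definite matrix $A=U^*U+\nu^2I$, where $U=(u_{i+j})_{0\le j<d,\,1\le i<d}$. Its entries satisfy
\[
A_{i+1,i'+1}-A_{i,i'}=\overline{u_{i+d}}\,u_{i'+d}-\overline{u_i}\,u_{i'} .
\]
Thus $A-\Sigma A\Sigma^T$ is a sum of four rank-one matrices: two from this identity, and one each for the first row and the first column. That row, that column and the right-hand side are computed by $O(1)$ convolutions. By (F4), Steps~1 and~3 cost $O(d\log^2d)$.

Whenever Step~2 is reached, $\|p\|_1\le n^{10D}$. Since both $p$ and its reversal are monic, all roots have modulus between $n^{-10D}$ and $n^{10D}$. After rescaling the variable, (F3) with $\lambda=O(D\log n)$ gives the phases to the required accuracy within the stated bound. Repeated points are found by sorting. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:dilation}}\label{app:dilation}
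a) Let $q>1$ be the additive order of $f-f'$ in $\Z_n$. Then $\theta_f-\theta_{f'}$ is uniform on the $\varphi(q)$ reduced fractions with denominator $q$. None of these is zero, so at most $2\eta q$ of them lie within $\eta$ of zero. The probability is at most $2\eta q/\varphi(q)\le2\psi\eta$.

b) Put $\widehat S(u)=\sum_{f\in S}e(uf/n)$, so that $\sum_{u\in\Z_n}|\widehat S(u)|^2=nk$. Fix $u\in\Z_n$ and let $g=\gcd(u,n)$. The event $\sigma t\equiv u\pmod n$ has probability $1/\varphi(n/g)$ if $\gcd(t,n)=g$, and probability zero otherwise. Hence, for every integer $M\ge1$,
\[
\sum_{t=1}^M\Pr(\sigma t\equiv u)\le\frac{M}{g\,\varphi(n/g)}\le\frac{M\psi}n .
\]
Multiplying by $|\widehat S(u)|^2$ and summing over $u$ gives
\begin{equation}\label{eq:second}
\sum_{t=1}^M\E|\widehat S(\sigma t)|^2\le M\psi k .
\end{equation}
Let $N(\alpha)$ be the number of nodes in $[\alpha,\alpha+1/T)$. This function has mean $k/T$. For $t\ne0$, its $t$th Fourier coefficient has modulus at most $|\widehat S(\sigma t)|\min(1/T,1/|t|)$. The weights $\min(T^{-2},t^{-2})$ are non-increasing in $t\ge1$, so Parseval's identity, \eqref{eq:second} and summation by parts give
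\[
\E\int_0^1\Big(N(\alpha)-\frac kT\Big)^2d\alpha\le2\psi k\sum_{t\ge1}\min(T^{-2},t^{-2})\le\frac{4\psi k}T .
\]
For fixed $\sigma$, the average of $\sum_{i=0}^{T-1}(N(\alpha+i/T)-k/T)^2$ over $\alpha\in[0,1/T)$ equals $T$ times this integral. Choose the partition whose offset $\alpha$ minimizes the sum. \hfill$\square$

\end{document}
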